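# Concave majorants and the failure of the sandpile density conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fey, Levine and Wilson disproved the density conjecture for the abelian sandpile. On the bracelet graph they computed the threshold density, the stationary density and the density of the driven sandpile at every time. We give a short proof of their theorem from the toppling rule. Stabilizing a configuration amounts to finding a concave majorant of a twice-summed random sequence. This gives an exact formula for the sand lost to the sink, and the only limit theorem needed in the volume is the law of large numbers. We also give short proofs of the companion theorems for the flower graph and the complete graph.

## 1. The theorem

### The model

Let $G$ be a connected, locally finite multigraph, some of whose vertices may be sinks. A *configuration* $\sigma$ puts $\sigma(x)\in\mathbb Z_{\ge0}$ particles on each non-sink vertex $x$. We write $|\sigma|$ for their total number. A non-sink vertex is *unstable* if $\sigma(x)\ge\deg x$. It may then *topple*, sending one particle along each incident edge. Particles that reach a sink disappear.

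Toppling proceeds in rounds. In each round some unstable vertices (for instance all of them) topple once, and no unstable vertex is ignored forever. We say that $\sigma$ *stabilizes* if each vertex $x$ topples only a finite number $u(x)$ of times. The function $u$ is the *odometer*, and it vanishes at the sinks. The final, stable configuration is
$$\sigma^\circ=\sigma+Lu,\qquad\text{where}\quad Lv(x)=\sum_{\text{edges }xy}\bigl(v(y)-v(x)\bigr).$$

Let particles arrive at the non-sink vertices by independent Poisson processes of rate 1. Let $\sigma_\lambda$ count the arrivals up to time $\lambda$. There are two densities to compare.

* **Threshold density.** On an infinite graph without sinks, $\zeta_c$ is the number such that $\sigma_\lambda$ almost surely stabilizes for $\lambda<\zeta_c$, and almost surely does not for $\lambda>\zeta_c$.

* **Stationary density.** On a finite graph with sinks and $N$ non-sink vertices, $(\sigma_\lambda^\circ)_{\lambda\ge0}$ is a finite Markov chain, the *driven sandpile*. The maximal stable configuration can be reached from every state, so the chain converges to a unique stationary law. (This is the uniform law on the recurrent states [2], a description we do not use.) The mean height under this law is
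$$\zeta_s=\lim_{\lambda\to\infty}\mathbb E|\sigma_\lambda^\circ|/N.\tag{1}$$

The density conjecture of Dickman, Muñoz, Vespignani and Zapperi predicted that the two densities agree in the large-volume limit (see [4]).

The *bracelet* $\hat B_n$ is the $n$-cycle with every edge doubled and one vertex a sink. The infinite bracelet $B_\infty$ is $\mathbb Z$ with every edge doubled, and $\zeta_s(B_\infty)=\lim_n\zeta_s(\hat B_n)$.

**Theorem 1** (Fey, Levine and Wilson [4, Theorem 3.1]). *Let $f(\lambda)=(5-e^{-2\lambda})/2$.*

1. *$\zeta_c(B_\infty)$ is the unique positive root of $\zeta=f(\zeta)$. Numerically it is $2.496608\ldots$*
2. *$\zeta_s(B_\infty)=5/2$.*
3. *For every $\lambda>0$, the final density $\rho_n(\lambda)=|\sigma_\lambda^\circ|/(n-1)$ on $\hat B_n$ converges in probability to $\min(\lambda,f(\lambda))$ as $n\to\infty$.*

### The previous proof

The only earlier proof I know is that of [4]. It pairs up particles to reduce to the ordinary sandpile on $\mathbb Z$, and then uses:

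* the theorem that $\zeta_c(\mathbb Z)=1$ [10], [5, Theorem 3.1];
* the theorem of Fey, Meester and Redig that nondegenerate product measures of density exactly 1 do not stabilize [5, Theorem 3.2], whose proof tracks the motion of empty sites over several pages;
* toppling in nested volumes and a lemma that transfers these results to finite volume, with separate arguments for densities below 1 and at least 1;
* Dhar's burning algorithm [2], to list the recurrent states.

Levine, Murugan, Peres and Ugurcan [8] later gave an elementary proof of conservation of density, an ingredient of [5]. They also gave a short proof of the divisible-sandpile analogue of the second item. Those arguments concern only the infinite-volume inputs.

### What is new

The theorem is not new, but the proof in Section 2 is, to my knowledge. It uses none of the four items above. They are replaced by the equivalence (4) and the exact formula (5), which hold for every configuration. Part 3 needs no case distinction, even at $\lambda=\zeta_c$, and part 2 follows from the same formula. Section 2 is the entire proof.

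Sections 3 and 4 are not needed for Theorem 1. They reprove the other two rigorous counterexamples of [4]. For the flower graph we avoid the classification of periodic orbits. For the complete graph we avoid the Tutte polynomial and Wright's enumeration of unicyclic graphs. We do not treat the simulations of [4] or its results on activity above the threshold.

### Borrowed ideas

The invariants modulo 2 and 3 are from [4]. Lemma 2 is the least action principle of Fey, Levine and Peres [3], who also use the double sum (2) to build toppling functions. Odometers are described by least superharmonic majorants for the divisible sandpile in [9], and by minimal concave functions for tropical sandpiles in [7]. Hoffman, Johnson and Junge [6] bound the losses at the two ends of an interval separately for activated random walk, as we do here.

## 2. Proof of Theorem 1

**Lemma 2** (least action). *Let $v$ be a nonnegative integer function on the vertices of $G$, with $\sigma+Lv\le\deg-1$ off the sinks. Then $\sigma$ stabilizes and $u\le v$.*

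*Proof.* Let $u_t$ count the topplings in the first $t$ rounds, so $u_0=0\le v$. Suppose $u_t\le v$. At a non-sink vertex with $u_t(x)=v(x)$ we have $Lu_t(x)\le Lv(x)$, so $x$ is stable and does not topple in the next round. Hence $u_{t+1}\le v$. ∎

Note that $v$ need not vanish at the sinks.

### Stability is concavity

Write $\Delta v(x)=v(x+1)-2v(x)+v(x-1)$, so that $L=2\Delta$ on the bracelet. Given a configuration $\sigma$ on $B_\infty$, write
$$\sigma=2a+\tau,\qquad a(x)\in\mathbb Z,\quad\tau(x)\in\{2,3\}.$$
Define $g:\mathbb Z\to\mathbb Z$ by $g(0)=g(1)=0$ and $\Delta g=a$. Explicitly,
$$g(x)=\sum_{y=1}^{x-1}(x-y)\,a(y)\qquad(x\ge1).\tag{2}$$

If $\sigma=\sigma_\lambda$, then $\sigma(x)$ is odd with probability $(1-e^{-2\lambda})/2$. So $\mathbb E\tau(x)=f(\lambda)$, and the $a(x)$ are i.i.d. with mean
$$m=\tfrac12\bigl(\lambda-f(\lambda)\bigr).$$
The slopes $g(x+1)-g(x)$ form a two-sided random walk with steps $a(x)$. By the strong law of large numbers they equal $mx+o(|x|)$. Summing, we get almost surely
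$$g(x)=\tfrac m2x^2+o(x^2)\qquad(|x|\to\infty).\tag{3}$$

Finally, $\sigma+Lv=\tau+2\Delta(v+g)$. Since $\tau\in\{2,3\}$, every integer function $v$ satisfies
$$(\sigma+Lv)(x)\le3\iff\Delta(v+g)(x)\le0.\tag{4}$$
Thus toppling according to $v$ leaves no unstable vertex exactly when $v+g$ is concave.

### Part 1

Suppose $m<0$. By (3), $g$ has a maximum $M$. The function $v=M-g$ is nonnegative and $v+g$ is constant. So $\sigma_\lambda$ stabilizes, by (4) and Lemma 2.

Suppose $m>0$. If $\sigma_\lambda$ stabilized, then $u+g$ would be concave by (4), and so would lie below a straight line. Since $u+g\ge g$, this contradicts (3).

The function $2m=\lambda-f(\lambda)$ has derivative $1-e^{-2\lambda}$, so it increases strictly from $-2$ to $\infty$. Its unique zero is therefore $\zeta_c$. ∎

### The sand lost to the sink

Cut $\hat B_n$ open at the sink, so that its vertices are $0,1,\dots,n$ with sinks at $0$ and $n$. We claim that for every configuration,
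$$\boxed{\,u(1)=\Bigl\lceil\max_{1\le x\le n}\frac{g(x)}x\Bigr\rceil.\,}\tag{5}$$

Call the right side $k$. The function $v(x)=kx-g(x)$ is nonnegative on $\{0,\dots,n\}$, and $v+g$ is linear. By (4) and Lemma 2, $\sigma$ stabilizes and $u(1)\le v(1)=k$.

Conversely, $u+g$ is concave on $\{0,\dots,n\}$, with values $0$ at $0$ and $u(1)$ at $1$. Hence $g(x)\le u(x)+g(x)\le x\,u(1)$ for $1\le x\le n$. Since $u(1)$ is an integer, $u(1)\ge k$. This proves (5).

Sand is lost only when vertex $1$ or $n-1$ topples, so
$$|\sigma^\circ|=|\sigma|-2u(1)-2u(n-1).\tag{6}$$

### Part 3

By (3), almost surely $g(x)/x=mx/2+o(n)$ uniformly in $1\le x\le n$. So (5) gives $u(1)/n\to\max(m,0)/2$. By reflection, $u(n-1)$ has the same law as $u(1)$. By (6) and the law of large numbers,
$$\rho_n(\lambda)\longrightarrow\lambda-2\max(m,0)=\min\bigl(\lambda,f(\lambda)\bigr)$$
in probability. ∎

### Part 2

Fix $n$ and let $\lambda\to\infty$. With probability tending to 1, all of $a(1),\dots,a(n-1)$ are nonnegative. In that case (2) shows that the maximum in (5) is attained at $x=n$. Then (5) and its mirror image read
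$$u(1)=\Bigl\lceil\sum_{y=1}^{n-1}\Bigl(1-\frac yn\Bigr)a(y)\Bigr\rceil,\qquad u(n-1)=\Bigl\lceil\sum_{y=1}^{n-1}\frac yn\,a(y)\Bigr\rceil.$$
These add up to $\sum a(y)$ or $\sum a(y)+1$. By (6), $|\sigma_\lambda^\circ|$ is then $|\tau|$ or $|\tau|-2$.

Both $|\sigma_\lambda^\circ|$ and $|\tau|$ always lie in $[0,3n]$, and $\mathbb E|\tau|=(n-1)f(\lambda)\to\frac52(n-1)$. So (1) gives
$$\frac52-\frac2{n-1}\le\zeta_s(\hat B_n)\le\frac52.$$
Letting $n\to\infty$ completes the proof of Theorem 1. ∎

## 3. The flower graph

For a finite graph $G$ without sinks, [4] defines $\zeta_c(G)=\mathbb E\Lambda$, where $\Lambda=\sup\{\lambda:\sigma_\lambda\text{ stabilizes}\}$. By Lemma 2, removing particles from a configuration that stabilizes gives another that stabilizes.

The flower $F_n$ consists of $n$ triangles sharing a vertex $c$. The other two vertices of a triangle form a *petal*. In $\hat F_n$, both vertices of one petal are sinks.

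**Theorem 3** ([4, Theorem 5.5]). *Let $\varphi(\lambda)=(5+e^{-3\lambda})/3$. As $n\to\infty$:*

1. *$\zeta_c(F_n)$ tends to the unique positive root $\zeta$ of $\zeta=\varphi(\zeta)$.*
2. *$\zeta_s(\hat F_n)\to5/3$.*
3. *On $\hat F_n$, the density $|\sigma_\lambda^\circ|/(2n-1)$ tends to $\min(\lambda,\varphi(\lambda))$ in probability.*

*Proof.* Toppling preserves the difference of the two heights in a petal modulo 3. On each non-sink petal, put $\tau=(1,1)$, $(1,0)$ or $(0,1)$ according as this difference is $0$, $1$ or $-1$. Put $\tau(c)=2n-1$. Then $\tau$ is the largest stable configuration with these invariants, so $\sigma^\circ\le\tau$ whenever $\sigma$ stabilizes. Let $R=|\sigma|$ and $T=|\tau|$.

On a non-sink petal write $\sigma-\tau=(p,q)$. Then $p\equiv q\pmod3$ and $p,q\ge-1$. For an integer $k\ge1$, set $v(c)=k$, set $v=0$ at any sinks, and on each non-sink petal set
$$v=\Bigl(k+\frac{2p+q}3,\ k+\frac{p+2q}3\Bigr).$$
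This is a nonnegative integer function, and $\sigma+Lv=\tau$ on the non-sink petals. Counting particles, $(\sigma+Lv)(c)$ equals $\tau(c)+R-T$ on $F_n$, and $\tau(c)+R-T-2k$ on $\hat F_n$.

Apply Lemma 2 with $k=1+\lfloor\max(R-T,0)/2\rfloor$. On $\hat F_n$ it bounds the lost sand $2u(c)$ by $2k$. Together with $\sigma^\circ\le\tau$, this gives
$$\text{on }F_n:\quad\sigma\text{ stabilizes}\iff R\le T,\tag{7}$$
$$\text{on }\hat F_n:\quad\min(R,T)-2\le|\sigma^\circ|\le\min(R,T).\tag{8}$$

Now take $\sigma=\sigma_\lambda$. Two independent Poisson($\lambda$) variables agree modulo 3 with probability
$$\frac13\sum_{\omega^3=1}\bigl|e^{\lambda(\omega-1)}\bigr|^2=\frac{1+2e^{-3\lambda}}3.$$
So each petal of $\tau$ has mean mass $(4+2e^{-3\lambda})/3$. Hence $R/2n\to\lambda$ and $T/2n\to\varphi(\lambda)$ in probability, and (8) gives part 3.

Since $\lambda-\varphi(\lambda)$ increases strictly from $-2$ to $\infty$, (7) gives $\Lambda\to\zeta$ in probability. As $T<4n$, the time $\Lambda$ is at most the arrival time of the $4n$-th particle. The total arrival rate is $2n+1$, so this time is bounded in $L^2$. Thus $\mathbb E\Lambda\to\zeta$, which is part 1.

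Finally, let $\lambda\to\infty$ in (8) with $n$ fixed. By (1), $(2n-1)\zeta_s(\hat F_n)$ is within 2 of $\lim_\lambda\mathbb ET=2n-1+\frac43(n-1)$. This gives part 2. ∎

## 4. The complete graph

Let $\hat K_n$ be the complete graph $K_n$ with one vertex a sink.

**Theorem 4** ([4, Theorem 4.1]). *$\zeta_s(\hat K_n)=n/2+O(\sqrt n)$, whereas $\zeta_c(K_n)\ge n-O(\sqrt{n\log n})$.*

The proof of the first estimate is a sandpile version of Pollak's cyclic-shift argument for parking functions. For its link with empirical processes see [1]. The proof of the second estimate is that of [4].

*Proof.* Let $N=n-1$, and let $[j]\in\{0,\dots,n-1\}$ be the residue of $j$ modulo $n$. If $U$ is the total number of topplings on $\hat K_n$, then $\sigma^\circ(x)=\sigma(x)+U-n\,u(x)$. Hence $\sigma^\circ(x)=[\sigma(x)+U]$, and
$$|\sigma^\circ|-N\tfrac{n-1}2=S(U),\qquad\text{where}\quad S(k)=\sum_x\Bigl([\sigma(x)+k]-\tfrac{n-1}2\Bigr).$$

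As $\lambda\to\infty$, the independent residues $[\sigma_\lambda(x)]$ become uniform, because $e^{\lambda(\omega-1)}\to0$ for each $n$-th root of unity $\omega\ne1$. By (1), it suffices to prove $\mathbb E\max_k|S(k)|=O(n^{3/2})$ for independent uniform residues. For these, $\|S(k)\|_2\le n\sqrt N/2$ for each fixed $k$.

For $0\le k<n$, let $A_k$ count the residues below $n-k$. Then
$$\frac{S(k)-S(0)}{n-k}=\frac{nA_k}{n-k}-N.$$
This is a martingale in $k$. Indeed, given $A_0,\dots,A_k$, the residues below $n-k$ are uniform on $n-k$ values, so $A_{k+1}$ has conditional mean $A_k(n-k-1)/(n-k)$. With $h=\lfloor n/2\rfloor$, Doob's $L^2$ inequality gives
$$\Bigl\|\max_{0\le k\le h}|S(k)-S(0)|\Bigr\|_2\le\frac{2n}{n-h}\,\|S(h)-S(0)\|_2\le4n\sqrt N.$$
So $\mathbb E\max_{0\le k\le h}|S(k)|=O(n^{3/2})$. By shift invariance the same bound holds for $h\le k\le2h$. These two ranges cover all residues, which proves the first estimate.

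For the second, take $\lambda=n-2\sqrt{n\log n}$ with $n$ large. Chernoff's bound gives
$$\mathbb P(\sigma_\lambda(x)\ge n)\le e^{-(n-\lambda)^2/(2n)}=n^{-2}.$$
If a configuration has all heights at most $n-2$, it is already stable. The same bound with $n-1$ in place of $n$ gives $\mathbb P(\sigma_\lambda(x)\ge n-1)=O(n^{-2})$. Thus $\sigma_\lambda$ is stable with probability $1-O(1/n)$, and $\mathbb E\Lambda\ge\lambda-O(1)$. ∎
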